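\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\lmax}{l_{\mathrm{max}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spr}{spr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
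\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Percolation on aperiodic graphs]{Percolation on aperiodic graphs:\\
  Sharpness and the range of Lifshits tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the graph Laplacian on bond-percolation subgraphs of a
  graph of finite local complexity in Euclidean space. Its integrated
  density of states is shown to have a Lifshits tail with exponent
  $1/2$ whenever the bond probability lies below $p_*$, the infimum of
  the critical probabilities over the hull of the graph. For
  polynomially repetitive graphs this range is exact. We construct
  linearly repetitive planar graphs for which $p_*$ is strictly smaller
  than the critical probability, so that Lifshits tails fail in part of
  the non-percolating phase. For the rhombic Penrose tilings we prove
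  that the transition is sharp: all of them have the critical
  probability $p_c=p_*$, and their duals have the critical probability
  $1-p_c$. On these tilings a Lifshits tail occurs if and only if
  $p<p_c$, and van Hove asymptotics holds for $p>p_c$.
\end{abstract}

\maketitle

%
\section{Introduction}
%

The bottom of the spectrum of the graph Laplacian is sensitive to the
percolation transition. For bond percolation on the hypercubic lattice,
the integrated density of states has a Lifshits tail with exponent
$1/2$ at every subcritical bond probability \cite{KiMu06}, and it obeys
a van Hove power law in the supercritical phase \cite{MuSt07}. Amenable
Cayley graphs are treated in \cite{AnVe09}, and \cite{MuSt11} is a
survey. The subcritical results rest on the sharpness of the phase
transition, that is, on exponential decay of the cluster-size
distribution up to the critical probability $p_c$. This is known for
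quasi-transitive graphs \cite{Men86,AiBa87,AnVe08}.

M\"uller and Richard \cite{MuRi07} considered base graphs of finite
local complexity, which need not have any symmetry. Their main result
\cite[Thm.~5.2]{MuRi07} is a Lifshits tail for bond probabilities
$p<1/(\dmax-1)$, where $\dmax$ is the maximal degree. For the rhombic
Penrose tiling this means $p<1/6$, whereas simulations place $p_c$ near
$0.48$ \cite{LuBi87}. They left open whether exponential decay, and
with it the Lifshits tail, persists up to criticality.

Our main result, Theorem~\ref{main}, settles this question. The
Lifshits tail is present for all $p<p_*$, where $p_*$ is the infimum of
the critical probabilities of the graphs in the hull of the base graph.
If the base graph is polynomially repetitive, it is absent for all
$p\ge p_*$. The number $p_*$ can be strictly smaller than $p_c$, even
for linearly repetitive graphs, so that the answer is negative in
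general. For Penrose tilings the answer is positive, and there we also
determine the asymptotics in the supercritical phase.

Three results from percolation theory lead to these statements. The
last one takes up most of the paper.

\emph{(i) \; Identify the threshold for uniform exponential decay.}
Theorem~\ref{decay} shows that it equals $p_*$. The proof of the decay
is the stochastic comparison argument of Vanneuville \cite{Van23}, with
a supremum over all vertices in place of transitivity.

\emph{(ii) \; Show that aperiodic order does not force a sharp
transition.} Sharpness was known to fail for some unimodular random
graphs \cite{BePe17}, while the case of graphs with aperiodic order is
listed as unsettled in \cite[Sect.~2.1]{MuSt11}.
Theorem~\ref{example} provides connected planar counterexamples which
come from a primitive substitution.

\emph{(iii) \; Prove sharpness for every Penrose tiling.}
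Theorem~\ref{penrose} gives uniform exponential decay for $p<p_c$,
together with the duality relation known for symmetric periodic
lattices \cite{Kes80,BoRi08}. In view of (ii), the proof has to use
more than repetitivity. It uses the mirror symmetry of singular
pentagrids \cite{Bru81}, which lets us move connection probabilities
between patterns that are not congruent. The closest earlier work is by
Hof \cite{Hof98}, who showed that two natural definitions of the
critical probability agree for almost all Penrose tilings. This is
described as an analogue of sharpness in \cite{MuSt11}, whereas
\cite{MuRi07} refer to the same paper for a discussion of the open
problem. We know of no earlier proof of exponential decay up to $p_c$,
or of the duality relation, and we use no result of \cite{Hof98}.
Grimmett and Manolescu \cite{GrMa14} treat isoradial graphs derived
from Penrose tilings. Their method needs specific bond probabilities
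which depend on the angles of the rhombi.

The paper has the following structure. Section~\ref{sec:setup} fixes
the notation and states the results of steps (i) and (ii).
Section~\ref{sec:penrose} states the result of step (iii) and develops
the geometric tool behind it. The main theorem is formulated and
derived in Section~\ref{sec:lif}. Theorem~\ref{penrose} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:perc} supplies the proofs
for steps (i) and (ii).

%
\section{Hulls of graphs and critical probabilities}
\label{sec:setup}
%

We work in the setting of \cite[Sect.~5]{MuRi07}. The open ball of
radius $r$ about $x\in\RR^d$ is $B_r(x)$, and $B_r:=B_r(0)$. If $G$ is
a graph with vertex set $\cV_G\subset\RR^d$, then $G\wedge B$ is the
subgraph induced by $\cV_G\cap B$. For bounded $B$ it is called a
\emph{pattern}. The letters $c,C$ denote positive finite constants,
whose values may change from line to line.

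Throughout, $G_0$ is a graph with a uniformly discrete vertex set in
$\RR^d$, with degrees at most $\dmax<\infty$ and edge lengths at most
$\lmax<\infty$. It has \emph{finite local complexity}: for each $r$,
the patterns $G_0\wedge B_r(v)$, $v\in\cV_{G_0}$, fall into finitely
many translation classes. The \emph{hull} $X$ is the closure of the set
of translates of $G_0$, two graphs being close if they coincide on a
large ball about the origin after a small translation. The hull is
compact, and each pattern of a graph in $X$ is a translate of a pattern
of $G_0$. We fix an ergodic probability measure $\mu$ on $X$.

\begin{definition}
  The graph $G_0$ is \emph{repetitive of order} $a\ge1$ if there is $C$
  such that, for all $n\ge1$ and $x\in\RR^d$, every ball of radius
  $Cn^a$ contains a point $y$ with
  $G_0\wedge B_n(y)=(y-x)+G_0\wedge B_n(x)$. It is \emph{polynomially
  repetitive} if this holds for some $a$, and \emph{linearly
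  repetitive} if it holds for $a=1$.
\end{definition}

Let $\PP_G^p$ be Bernoulli bond percolation on $G$, with expectation
$\EE_G^p$. We write $G^{(\omega)}$ for the subgraph of open edges,
$C_v$ for its cluster containing $v$, and $\lra$ for connection by an
open path. The Harris and BK inequalities and Russo's formula
\cite[Chap.~2]{Gri99} are used freely. The critical probability
$p_c(G)$ is the supremum of those $p$ for which all clusters are almost
surely finite.

\begin{definition}
  The \emph{uniform critical probability} of a set $\cF$ of graphs with
  uniformly bounded degrees is
  \begin{equation}
    p_*(\cF):=\sup\Bigl\{p\in[0,1]:\lim_{n\to\infty}\,
    \sup_{G\in\cF,\,v\in\cV_G}\PP_G^p(|C_v|\ge n)=0\Bigr\}.
  \end{equation}
  We set $p_*:=p_*(X)$ and
  $\theta_n(p):=\sup_{G\in X,\,v\in\cV_G}\PP_G^p(v\lra B_n(v)^c)$.
\end{definition}

Path counting gives $p_*\ge1/(\dmax-1)$, see \cite[Cor.~7.5]{MuRi07}.
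The next two theorems are proved in Section~\ref{sec:perc}.

\begin{theorem}
  \label{decay}
  \begin{enumerate}
  \item If $p<p_*(\cF)$, there is $h>0$ such that
    $\PP_G^p(|C_v|\ge n)\le2\e^{-hn}$ for all $G\in\cF$, $v\in\cV_G$
    and $n\in\NN$.
  \item One has $p_*=\inf_{G\in X}p_c(G)$.
  \item If $p>p_*$, then $\theta_n(p)\ge c$ for all $n\ge1$. If
    $p=p_*<1$, then $\theta_n(p)\ge cn^{-d}$ for all $n\ge1$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{example}
  There is $p_0<1$ with the following property. For every $p_1<1$ there
  exists a connected, planar, linearly repetitive graph $G_0$ as above,
  with a Delone vertex set in $\RR^2$, such that $p_*\le p_0$, whereas
  $p_c(G)\ge p_1$ for $G=G_0$ and for $\mu$-almost all $G\in X$. All
  graphs in its hull are infinite and connected.
\end{theorem}

We will need two standard inequalities. Let $A$ be a non-empty
increasing event which depends on finitely many edges, and let
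$H_A(\omega)$ be the least number of edges that must be opened in
$\omega$ for $A$ to occur. Then, for $0<p<p+\eps<1$ and $k\in\NN$,
\begin{align}
  \PP^{p+\eps}(A)&\ge\eps^k\,\PP^p(H_A\le k),\label{sprinkle}\\
  \EE^{p+\eps}[H_A]&\le-\eps^{-1}\ln\PP^p(A).\label{steep}
\end{align}
The first follows by opening every closed edge independently with
probability $\eps$. For the second, cf.\ \cite{GrPi97}, let $O$ be the
number of open edges. As $O+H_A$ is increasing, the Harris inequality
gives
$q(1-q)\frac{\d}{\d q}\PP^q(A)=\mathrm{Cov}(O,\chi_A)\ge
\EE^q[H_A]\,\PP^q(A)$, where $\chi_A$ is the indicator function. One
divides by $\PP^q(A)$ and integrates over $q\in[p,p+\eps]$.

%
\section{Percolation on Penrose tilings}
\label{sec:penrose}
%

We recall de Bruijn's construction \cite{Bru81}. For $j\in\ZZ/5\ZZ$ let
$e_j:=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$. With
$\vartheta:=(\sqrt5-1)/2$ we have $e_{j-1}+e_{j+1}=\vartheta e_j$. Given
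$\gamma\in\Gamma:=\{\gamma\in\RR^5:\sum_j\gamma_j=0\}$, put
$g_j(z):=z\cdot e_j+\gamma_j$ for $z\in\RR^2$. The \emph{pentagrid} of
$\gamma$ consists of the lines $L_{j,k}:=\{g_j=k\}$, $k\in\ZZ$, and
$\gamma$ is \emph{regular} if no three of them meet. To the mesh
containing $z$ one assigns the vertex
\begin{equation}
  \label{vertex}
  \frac25\sum_j\bigl(\lceil g_j(z)\rceil-\gamma_j\bigr)e_j
  =z+\frac25\sum_j\Bigl(\lceil g_j(z)\rceil-g_j(z)-\frac12\Bigr)e_j .
\end{equation}
The four meshes around an intersection point of two lines yield the
corners of a rhombus. For regular $\gamma$ these rhombi form a Penrose
tiling $T_\gamma$ with edge length $2/5$. The right-hand side of
\eqref{vertex} shows that each rhombus lies within distance $1$ of its
intersection point. It also shows that an isometry which maps one
pentagrid onto another maps the tilings onto each other.

Let $\cP$ be the set of graphs formed by the vertices and edges of the
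tilings $T_\gamma$, $\gamma$ regular. These graphs are linearly
repetitive and have a common hull, see \cite{BaGr13,Sol98}. A
\emph{Penrose graph} is any element $G$ of this hull. Its dual
$G^\dagger$ is drawn with straight edges between the centres of adjacent
rhombi, and $\cP^\dagger:=\{G^\dagger:G\in\cP\}$. A dual edge is open if
and only if the edge it crosses is closed.

\begin{theorem}
  \label{penrose}
  There is $p_c\in\,]0,1[$ such that every Penrose graph $G$ satisfies
  \begin{equation}
    p_c(G)=p_*(\cP)=p_c\qquad\text{and}\qquad
    p_c(G^\dagger)=p_*(\cP^\dagger)=1-p_c .
  \end{equation}
  In particular, the cluster-size distribution decays exponentially for
  $p<p_c$, and that of the dual clusters does so for $p>p_c$, uniformly
  in the graph and in the vertex.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Here we prepare its
geometric input, Lemma~\ref{transport}. Let $\cF$ stand for $\cP$ or
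$\cP^\dagger$. This set is invariant under translations and under the
rotation by $2\pi/5$. Since the tiles have diameter less than $1$, each
$G\in\cF$ has the following property.
\begin{itemize}
\item[(L)] Edges are shorter than $1$, and every ball of radius $1$
  contains a vertex. Any two vertices $v,w$ are joined by a path of at
  most $C(1+|v-w|)$ edges which stays within distance $1$ of the
  segment $[v,w]$.
\end{itemize}

Two tilings \emph{agree on} a set if they have the same tiles meeting
it. We say that $T'$ arises from $T$ by a \emph{flip in the ball} $B$
if there is a line $L$, with associated reflection $\sigma$, such that
$T'$ agrees with $T$ on $\{z\in B:\dist(z,L)>1\}$, and $T'$ agrees with
$\sigma T$ on $B\cap\sigma B$.

\begin{lemma}
  \label{flips}
  There is $C$ such that, for all regular $\gamma,\gamma'$ and all
  $R\ge1$, there exists $t\in B_{CR}$ with the following property. For
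  every ball $B$ of radius $R$, at most five flips in $B$ lead from
  $T_\gamma$, through Penrose tilings, to a tiling which agrees with
  $T_{\gamma'}-t$ on $B$.
\end{lemma}

\begin{proof}
  The linear part of the reflection $\sigma$ in $L_{j,k}$ maps
  $e_{j+i}$ to $-e_{j-i}$. Hence $g_{j+i}(\sigma z)+g_{j-i}(z)$ does
  not depend on $z$. Evaluating it on $L_{j,k}$ and using
  $\sum_ig_i=0$, we find
  \begin{equation}
    \label{mirror-id}
    g_{j+i}(\sigma z)+g_{j-i}(z)=
    \begin{cases}
      2k,& i=0,\\ u_{j,k},& i=\pm1,\\ -k-u_{j,k},& i=\pm2,
    \end{cases}
  \end{equation}
  where $u_{j,k}=u_{j,k}(\gamma):=\gamma_{j-1}+\gamma_{j+1}
  +\vartheta(k-\gamma_j)$. Call $L_{j,k}$ \emph{singular} if
  $u_{j,k}\in\ZZ$. Any three distinct indices are of the form
  $j,j\pm i$. So \eqref{mirror-id} shows that every triple point lies
  on a singular line. Conversely, a singular line carries triple
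  points.

  We split $\Gamma=\Gamma_\parallel\oplus\Gamma_\perp$, where
  $\Gamma_\parallel:=\{(z\cdot e_j)_j:z\in\RR^2\}$ and
  $\Gamma_\perp:=\{h\in\Gamma:\sum_jh_je_j=0\}$. Adding an element of
  $\Gamma_\parallel$ to $\gamma$ translates the tiling, and adding an
  element of the lattice $\Lambda:=\Gamma\cap\ZZ^5$ leaves it
  unchanged. The map $A\gamma:=(\gamma_{j-1}+\gamma_{j+1})_j$ acts as
  $\vartheta$ on $\Gamma_\parallel$ and as $-1/\vartheta$ on
  $\Gamma_\perp$. Since $A^2+A=1$ on $\Gamma$, it is an automorphism of
  $\Lambda$. Let $\eta:=10^{-3}/R$. Applying a negative power of $A$ to
  a bounded fundamental domain of $\Lambda$, we find $t\in B_{CR}$ such
  that $T_{\gamma'}-t=T_{\gamma''}$ with
  $\gamma''-\gamma\in\Gamma_\perp$ and $|\gamma''-\gamma|<\eta$.

  Let $B=B_R(x)$, and let the parameter vary in the open disc of radius
  $\eta$ about $\gamma$ in the plane $\gamma+\Gamma_\perp$. There we
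  have
  \begin{equation}
    \label{u-shift}
    u_{j,k}(\gamma+h)=u_{j,k}(\gamma)-\sqrt5\,h_j .
  \end{equation}
  By the left-hand side of \eqref{vertex}, the rhombus that belongs to
  two given lines does not move, unless a third line passes through
  their intersection. Call $L_{j,k}$ \emph{relevant} if
  $|k-x\cdot e_j-\gamma_j|\le R+2$. It follows that the tiles meeting
  $B$ change only when a relevant line becomes singular, and that the
  tiles which change lie within distance $1$ of that line.

  As $\vartheta$ is irrational and the forms $h_j$ are pairwise
  independent on $\Gamma_\perp$, only countably many points of the disc
  have two singular lines. We move $\gamma''$ slightly to another
  regular point, without changing the tiling on $B$, so that the
  segment $[\gamma,\gamma'']$ avoids these points. By \eqref{u-shift},
  each line becomes singular at most once along the segment. If two
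  relevant lines $L_{j,k}\ne L_{j,k'}$ both did so, we would have
  $\dist(\vartheta(k-k'),\ZZ)\le5\eta$ with $|k-k'|\le6R$. This
  contradicts the bound $\dist(\vartheta m,\ZZ)\ge1/(3m)$, $m\in\NN$.
  Hence the tiling on $B$ changes at most five times.

  Consider one such change, at the parameter $\gamma^0$ with singular
  line $L_{j,k}$ and reflection $\sigma$. For small $h\in\Gamma_\perp$
  with $\gamma^0+h$ regular, the tiling $T_{\gamma^0+h}$ on $B$ depends
  only on the sign of $h_j$. By \eqref{mirror-id}, we have
  $\sigma T_{\gamma^0+h}=T_{\gamma^0+h'}$, where $h'\in\Gamma_\perp$ is
  given by $h'_{j+i}:=-h_{j-i}$. Since $h'_j=-h_j$, the change is a
  flip.
\end{proof}

An open path may cross the line of a flip very often, so it cannot be
repaired edge by edge. The next lemma shows that a bounded number of
repairs suffices nevertheless. It may be viewed as a weak substitute
for the bunkbed inequality, which is false \cite{GlPa24}. Exchanges of
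explored clusters between independent configurations also appear in
\cite{GlZi24}.

\begin{lemma}
  \label{mirror}
  Let $G\subseteq G'$ be finite graphs, and let $G_1,G_2$ be induced
  subgraphs of $G$ with disjoint vertex sets $V_1,V_2$. Let $\sigma$ be
  an involution of $V_1\cup V_2$ which maps $G_1$ isomorphically onto
  $G_2$, and let $k\in\NN$. Assume that every $v\in V_i$ with a
  $G$-neighbour outside $V_i$ is joined to $\sigma v$ by a path of at
  most $k$ edges in $G'$. Then, for $a,b\in V_1\cup V_2$,
  \begin{equation}
    \PP_{G'}^{p+\eps}(\sigma a\lra\sigma b)\ge
    \tfrac14\,\eps^{2k}\,\PP_G^p(a\lra b)^3 .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $q:=\PP_G^p(a\lra b)$. If, with probability at least $q/2$, the
  vertices $a$ and $b$ are connected inside $G_1$ or inside $G_2$, then
  the claim follows by symmetry. So suppose otherwise, and let
  $a\in V_1$, say. Let $K$ be the vertex set of the open cluster of $a$
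  in $G_1$. For every edge $e$ of $G_1$ with an end in $K$, exchange
  the states of $e$ and $\sigma e$. In the new configuration, $\sigma K$
  is the cluster of $\sigma a$ in $G_2$, so $K$ can be recovered. Hence
  the exchange is a bijection, and it preserves $\PP^p_{G'}$.

  With probability at least $q/2$, the old configuration has
  $b\notin K$ and contains an open path from $a$ to $b$ in $G$. Let $v$
  be the last vertex of this path in $K\cup\sigma K$. The edges of the
  path after $v$ are not affected by the exchange, except possibly the
  first. If $v\in\sigma K$, opening that edge joins $\sigma a$ to $b$
  in the new configuration. If $v\in K$, then $v\ne b$, and the next
  vertex lies outside $V_1$. In this case the first edge is not
  affected either, and it suffices to open a path of at most $k$ edges
  from $\sigma v$ to $v$. Thus \eqref{sprinkle} gives
  $\PP_{G'}^{p+\eps}(\sigma a\lra b)\ge\eps^kq/2$. The same bound holds
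  for $a\lra\sigma b$. Now apply the Harris inequality to
  $\sigma a\lra b$, $b\lra a$ and $a\lra\sigma b$.
\end{proof}

For $G\in\cF$ and $x,y\in\RR^2$, let $\tau_G^p(x,y;R)$ be the
probability that all vertices in $B_1(x)\cup B_1(y)$ are connected to
each other within $B_R(x)$. Property (L) and the Harris inequality
allow us to move end points.
\begin{itemize}
\item[(M)] Let $a\in B_5(x)$ and $b\in B_5(y)$ be vertices. Each of the
  quantities $\tau_G^p(x,y;R)$ and $\PP_G^p(a\lra b\text{ in }B_R(x))$,
  with $R$ increased by $20$, is at least $p^C$ times the other.
\end{itemize}

\begin{lemma}
  \label{transport}
  Let $0<p<p+\eps<1$. There are $c,C$ such that, for all
  $G,\widetilde G\in\cF$ and $R\ge100$, there exists $t\in B_{CR}$ with
  \begin{equation}
    \tau_{\widetilde G}^{p+\eps}(x+t,y+t;CR)\ge
    c\,\tau_G^p(x,y;R)^{243}\qquad\text{for all }x,y\in\RR^2 .
  \end{equation}
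\end{lemma}

The point is that $t$ does not depend on $x$ and $y$. Linear
repetitivity alone would give a different translation for each pair.

\begin{proof}
  We apply Lemma~\ref{flips} with the radius $5^5R$. It then suffices
  to show
  \begin{equation}
    \label{one-flip}
    \tau_{G^-}^{p+\eps/5}(x,y;5R)\ge c\,\tau_{G^+}^p(x,y;R)^3
  \end{equation}
  if $G^-$ arises from $G^+$ by a flip in a ball containing
  $B_{5R}(x)$. Let $L$ and $\sigma$ belong to this flip. We may assume
  that $|x-y|\le R+1$ and $\dist(x,L)\le R+1$. Otherwise the right-hand
  side vanishes, or the graphs agree on $B_R(x)$. Let $o\in L$ be
  closest to $x$, and put $D:=B_{3R}(o)$ and $D':=B_{3R+1}(o)$. These
  balls are invariant under $\sigma$, and
  $B_{R+20}(x)\subset D\subset D'\subset B_{5R-20}(x)$.

  Let $V_1$ and $V_2$ consist of the vertices of $G^+\wedge D$ at
  distance more than $1$ from $L$, on either side of $L$. In that
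  region the graphs $G^+$, $G^-$ and $\sigma G^+$ agree. A vertex of
  $V_i$ with a neighbour in $D\setminus V_i$ lies within distance $2$
  of $L$. So, by (L), Lemma~\ref{mirror} applies to
  $G^+\wedge D\subseteq G^+\wedge D'$ with an absolute constant $k$.
  Choose $a\in B_5(x)$ and $b\in B_5(y)$ in $V_1\cup V_2$. As $G^-$
  agrees with $\sigma G^+$ on $D'$, we get
  \begin{equation*}
    \PP_{G^-\wedge D'}^{p+\eps/5}(a\lra b)
    =\PP_{G^+\wedge D'}^{p+\eps/5}(\sigma a\lra\sigma b)
    \ge c\,\PP_{G^+\wedge D}^p(a\lra b)^3 .
  \end{equation*}
  Two applications of (M) yield \eqref{one-flip}.
\end{proof}

%
\section{The range of Lifshits tails for the Laplacian}
\label{sec:lif}
%

We return to a general graph $G_0$. Let $f(G,v)$ be a bounded
measurable function of $G\in X$ and $v\in\cV_G$ which is invariant
under joint translations. Its \emph{mean}
\begin{equation}
  \frac1{\vol(B)}\int_X\!\d\mu(G)\sum_{v\in\cV_G\cap B}f(G,v)
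\end{equation}
does not depend on the ball $B$, because $\mu$ is translation
invariant. The vertex density $\varrho$ is the mean of $1$, and
$\varrho_\infty$ is the mean of the indicator that $v$ lies in an
infinite component of $G$. Let $\Delta$ be the Laplacian of
$G^{(\omega)}$ on $\ell^2(\cV_G)$, so that $(\Delta\varphi)(v)$ is the
sum of $\varphi(v)-\varphi(w)$ over all open edges $\{v,w\}$. The
\emph{integrated density of states} $N(E)$ is the mean of
$\EE_G^p\langle\delta_v,\chi_{[0,E]}(\Delta)\delta_v\rangle$, in
accordance with \cite[Def.~4.3]{MuRi07}. We write
$\Pi_E:=\chi_{]0,E]}(\Delta)$.

\begin{theorem}
  \label{main}
  Let $G_0$ be a graph of finite local complexity with a uniformly
  discrete vertex set, bounded degrees and bounded edge lengths. Assume
  $\varrho_\infty>0$, let $p\in\,]0,1[$, and recall that
  $p_*=\inf_{G\in X}p_c(G)$.
  \begin{enumerate}
  \item If $p<p_*$, there are $\alpha_\pm\in\,]0,\infty[$ such that
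    \begin{equation}
      \exp\{-\alpha_-E^{-1/2}\}\le N(E)-N(0)\le\exp\{-\alpha_+E^{-1/2}\}
    \end{equation}
    for all small $E>0$. In particular,
    \begin{equation}
      \label{lif}
      \lim_{E\downarrow0}\frac{\ln\bigl|\ln[N(E)-N(0)]\bigr|}{\ln E}=-1/2 .
    \end{equation}
  \item If $G_0$ is polynomially repetitive and $p\ge p_*$, there is
    $\kappa<\infty$ such that $N(E)-N(0)\ge E^\kappa$ for all small
    $E>0$. The limit in \eqref{lif} is then zero.
  \item If $G_0$ is a Penrose graph, then \eqref{lif} holds if and only
    if $p<p_c$. For $p>p_c$ one has the van Hove asymptotics
    \begin{equation}
      \label{hove}
      \lim_{E\downarrow0}\frac{\ln[N(E)-N(0)]}{\ln E}=1 .
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remarks}
  \begin{enumerate}
  \item Part (i) follows from Lemma~\ref{lifbounds} below and
    Theorem~\ref{decay}\,(i). Part (ii) follows from Lemma~\ref{power}
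    and Theorem~\ref{decay}\,(iii). Together with
    Theorem~\ref{penrose}, they give the first claim of Part (iii).
    Finally, \eqref{hove} follows from Lemma~\ref{power} with $d=2$,
    $a=1$, $b=0$, and from Lemma~\ref{hove-upper}.
  \item Part (i) contains \cite[Thm.~5.2]{MuRi07}, since
    $p_*\ge1/(\dmax-1)$.
  \item By Part (ii) and Theorem~\ref{example}, one cannot replace
    $p_*$ in Part (i) by $p_c(G_0)$, nor by the almost sure value of
    $p_c(G)$.
  \item We do not determine the exponent of the power law at $p=p_c$.
    For graphs which are not polynomially repetitive, we make no claim
    about $p\ge p_*$.
  \end{enumerate}
\end{remarks}

The first lemma is essentially \cite[Lemmas~5.4 and~5.5]{MuRi07}, which
go back to \cite{KiMu06}. We include the short argument.

\begin{lemma}
  \label{lifbounds}
  Let $E\in\,]0,1]$ and $l:=\lceil\pi E^{-1/2}\rceil$. Then
  \begin{equation*}
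    \frac{\varrho_\infty}l\bigl[p(1-p)^{\dmax}\bigr]^l\le N(E)-N(0)
    \le\varrho\sup_{G\in X,\,v\in\cV_G}\PP_G^p(|C_v|\ge E^{-1/2}).
  \end{equation*}
\end{lemma}

\begin{proof}
  On a cluster with $k$ vertices, a normalised real eigenfunction with
  non-zero eigenvalue changes sign, and has modulus at least $k^{-1/2}$
  somewhere. By the Cauchy--Schwarz inequality along a path, the
  eigenvalue is at least $k^{-2}$. So $\Pi_E\delta_v=0$ if
  $|C_v|<E^{-1/2}$, which is the upper bound.

  If $v$ lies in an infinite component of $G$, it is the end of a
  self-avoiding path with $l$ vertices. This path equals $C_v$ with
  probability at least $[p(1-p)^{\dmax}]^l$. Its Laplacian has the
  eigenvalue $4\sin^2(\pi/2l)\le E$, and the square of the normalised
  eigenfunction at $v$ is $(2/l)\cos^2(\pi/2l)\ge1/l$.
\end{proof}

\begin{lemma}
  \label{power}
  Let $G_0$ be repetitive of order $a$, and assume that
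  $\theta_n(p)\ge cn^{-b}$ for some $b\ge0$ and all $n\ge1$. Then, for
  all small $E>0$,
  \begin{equation}
    N(E)-N(0)\ge c\,\bigl(E^{1/2}/|\ln E|\bigr)^{ad+b}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $m\in\NN$ be large, $n:=4m\lmax$ and $\kappa:=(d\ln m)/m$. Write
  $d_\omega$ for the graph distance in $G^{(\omega)}$. If
  $v\lra B_n(v)^c$, there is a vertex $w$ with $d_\omega(v,w)=3m$. The
  functions
  $f_u:=\max\{\e^{-\kappa d_\omega(u,\cdot)}-m^{-d},0\}$, $u\in\{v,w\}$,
  have disjoint, non-adjacent supports in $C_v\cap B_n(v)$. Along an
  open edge with $f_u(x)>f_u(y)$ we have
  $f_u(x)-f_u(y)\le\kappa(f_u(x)+m^{-d})$. Each support has at most
  $Cm^d$ elements, and $\|f_u\|\ge1/2$. Therefore
  $\langle f_u,\Delta f_u\rangle\le C_1\kappa^2\|f_u\|^2$.

  Some normalised linear combination $\varphi$ of $f_v$ and $f_w$ has
  sum zero, and is thus orthogonal to the kernel of $\Delta$. It obeys
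  $\langle\varphi,\Delta\varphi\rangle\le C_1\kappa^2$. Choose $m$ of
  the order $E^{-1/2}|\ln E|$ such that $2C_1\kappa^2\le E$. The
  spectral theorem gives
  $\tr(\chi_{B_n(v)}\Pi_E)\ge\langle\varphi,\Pi_E\varphi\rangle\ge1/2$.
  By repetitivity, every $G\in X$ has a vertex $v$ with
  $B_n(v)\subset B_{Cn^a}$ and $\PP_G^p(v\lra B_n(v)^c)\ge cn^{-b}$.
  Computing the mean in $B_{Cn^a}$, we obtain
  $N(E)-N(0)\ge cn^{-ad-b}$.
\end{proof}

\begin{lemma}
  \label{hove-upper}
  Let $G_0$ be a Penrose graph and $p>p_c$. Then
  $N(E)-N(0)\le CE|\ln E|^4$ for all small $E>0$.
\end{lemma}

\begin{proof}
  By Theorem~\ref{penrose}, the dual cluster sizes have uniform
  exponential tails. A finite cluster with at least $E^{-1/2}$ vertices
  is surrounded by an open dual circuit of length at least $cE^{-1/4}$.
  As in Lemma~\ref{lifbounds}, finite clusters therefore contribute at
  most $C\exp\{-cE^{-1/4}\}$ to $N(E)-N(0)$.

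  Let $n$ be large, and let $V$ be the set of vertices in $B_n$ which
  lie in infinite clusters. We identify a dual cluster with the union
  of its closed tiles. Let $A$ be the event that all dual clusters
  meeting $B_n$ have diameter at most $\ell:=C\ln n$, with $C$ so large
  that $\PP_G^p(A^c)\le n^{-2}$. Assume that $A$ occurs and that
  $u\in V$. For $y\in B_n$, the union $U$ of the dual clusters meeting
  the segment $[u,y]$ is connected, and it lies in the closed
  $\ell$-neighbourhood $[u,y]^\ell$ of the segment. The boundary of the
  unbounded component of $\RR^2\setminus U$ is connected, consists of
  open edges and passes within distance $\ell$ of $y$. Every infinite
  open path starting on $[u,y]$ meets this boundary before leaving
  $[u,y]^\ell$. Consequently $|V|\ge cn^2/\ell^2$, and any $u,v\in V$
  are joined by a self-avoiding open path in $[u,v]^\ell$.

  Each of these paths has at most $Cn\ell$ edges. A given vertex $w$
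  lies on at most $Cn^3\ell$ of them, because for $|v-w|\le|u-w|$ the
  point $v$ must lie within distance $3\ell$ of the line through $u$
  and $w$. Let $\bar f$ be the average of a function $f$ over $V$. The
  Cauchy--Schwarz inequality along the paths gives
  \begin{equation*}
    \sum_{v\in V}|f(v)-\bar f|^2=\frac1{2|V|}\sum_{u,v\in V}|f(u)-f(v)|^2
    \le Cn^2\ell^4\sum_{x\in B_{2n}}\,\sum_{y\sim x}|f(x)-f(y)|^2 ,
  \end{equation*}
  where $\sim$ is adjacency in $G^{(\omega)}$. We sum this over an
  orthonormal basis of the range of $\Pi_E$. By Bessel's inequality the
  terms $|V||\bar f|^2$ add up to at most $1$. Hence, on $A$,
  \begin{equation*}
    \tr(\chi_V\Pi_E)\le1+Cn^2\ell^4\sum_{x\in B_{2n}}g(x),\qquad
    g(x):=\frac12\sum_{y\sim x}\|\Pi_E(\delta_x-\delta_y)\|^2 .
  \end{equation*}
  The sums of $g(x)$ and of $\langle\delta_x,\Pi_E\Delta\delta_x\rangle$
  over a ball of radius $R$ differ by $\mathcal O(R)$. So the mean of
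  $\EE_G^p[g]$ is at most $E[N(E)-N(0)]$. Computing means in $B_n$, we
  arrive at
  \begin{equation*}
    N(E)-N(0)\le C\e^{-cE^{-1/4}}+Cn^{-2}+Cn^2\ell^4E\,[N(E)-N(0)] .
  \end{equation*}
  For $n:=cE^{-1/2}|\ln E|^{-2}$ with small $c$, the last term can be
  absorbed on the left.
\end{proof}

%
\section{Proof of Theorem~\ref{penrose}}
\label{sec:proof}
%

Let $G$ be a Penrose graph. It has the same patterns as the graphs in
$\cP$, so $p_*(\cP)\le p_c(G)$. If $1-p<p_*(\cP^\dagger)$, then
Theorem~\ref{decay}\,(i) and the Borel--Cantelli lemma show that almost
surely only finitely many open dual circuits surround a given vertex.
Hence there is an infinite cluster. Thus
\begin{equation}
  0<p_*(\cP)\le p_c(G)\le1-p_*(\cP^\dagger)<1 ,
\end{equation}
and the same holds with primal and dual graphs interchanged. It remains
to prove $p_*(\cP)+p_*(\cP^\dagger)\ge1$.

\emph{For the rest of this section we assume that this inequality
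fails.} Then there are $\bar p$ and $\eps>0$ such that both pairs
$(\cF,p)=(\cP,\bar p)$ and $(\cF,p)=(\cP^\dagger,1-\bar p)$ satisfy
$p-4\eps>p_*(\cF)$. All that follows applies to either pair, the word
``dual'' referring to the other one. We put $p_i:=p-(4-i)\eps$ for
$i=0,\dots,3$. Constants may depend on $\bar p$ and $\eps$ only.

An \emph{$r$-circuit} about $x$ is a closed path in the annulus
$\{r<|z-x|<2r\}$ with non-zero winding number. For $r\ge100$, let
$\Psi(r)$ be the least number $\Psi\ge3$ such that an open $r$-circuit
about $x$ exists with $\PP_G^p$-probability at least $\e^{-\Psi}$, for
both pairs, all $G\in\cF$ and all $x$. By (L) we have $\Psi(r)\le Cr$.
We will show that $\Psi$ is bounded along a sequence of scales. The idea
is that likely dual circuits force long paths to be attached to a small
deterministic set of vertices. This gives a chain of two-point
connections, which Lemma~\ref{transport} copies to any place. The
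copies form a circuit whose probability is far larger than that of the
dual circuits we started from.

The first two lemmas provide a long path of controlled shape. An
\emph{$r$-path} is a self-avoiding path whose ends are at distance at
least $r$. Let $m_r(\pi)$ be the maximal number of edge-disjoint
$r$-paths contained in a self-avoiding path $\pi$. For $r\ge1$, a
greedy procedure cuts $\pi$ into at most $m_r(\pi)+1$ consecutive
\emph{$r$-pieces}, each contained in the ball of radius $2r$ about its
first vertex.

\begin{lemma}
  \label{tame}
  There are $c_0,C$ and an unbounded set
  $\mathcal N\subset[1,\infty[$ with the following property. For
  $n\in\mathcal N$ and either pair there is $G\in\cF$ such that, for
  all $r,s\in[1,n]$, with $\PP_G^{p_0}$-probability at least $c_0$
  there exists an open $n$-path $\pi\subset B_{3n}$ with
  \begin{equation}
    \label{tame-eq}
    m_r(\pi)\le C(n/r)^5\qquad\text{and}\qquad m_s(\pi)\le C(n/s)^5 .
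  \end{equation}
\end{lemma}

\begin{proof}
  For $r\ge1$, let $F(r)$ be the supremum over $G\in\cF$ of the
  $\PP_G^{p_0}$-expectation of the maximal number of edge-disjoint open
  $r$-paths starting in $B_r$. Let $F^\dagger(r)$ be the same quantity
  for the other pair. Since $p_0>p_*(\cF)$, we have $c\le F(r)\le Cr^2$.
  Covering $B_n$ with balls of radius $r$ gives
  $F(n)\le C(n/r)^2F(r)$ for $r\le n$. The function $rF(r)F^\dagger(r)$
  is locally bounded and tends to infinity. Let $\mathcal N$ be the
  unbounded set of those $n$ at which it attains at least half of its
  supremum over $[1,n]$. For $n\in\mathcal N$ and $r\in[1,n]$ we obtain
  \begin{equation}
    \label{record}
    F(r)\le2\,\frac nr\,\frac{F^\dagger(n)}{F^\dagger(r)}\,F(n)
    \le C(n/r)^3F(n).
  \end{equation}

  Choose $G$ in which a maximal family of edge-disjoint open $n$-paths
  starting in $B_n$ has expected size at least $F(n)/2$. We may shorten
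  the paths so that they lie in $B_{3n}$. By covering $B_{3n}$ and by
  \eqref{record}, the sum of $m_r(\pi)$ over the family has expectation
  at most $C(n/r)^5F(n)$, and likewise for $s$. So, if the constant in
  \eqref{tame-eq} is large, the expected number of paths in the family
  which obey \eqref{tame-eq} is at least $F(n)/4\ge c$. By the BK
  inequality this expectation is at most $\sum_{k\ge1}q^k$, where $q$
  is the probability in question.
\end{proof}

For a compact set $K\subset\RR^2$, we define the widths
$w_j(K):=\max_{x,y\in K}(x-y)\cdot e_j$ and the \emph{spread}
$\spr(K):=\max_jw_j(K)-\min_jw_j(K)$. A positive spread will force a
connected set to cross a rotated copy of itself.

\begin{lemma}
  \label{spread}
  Let $s\ge1$ and $n\ge1000s$. Every $n$-path $\pi$ has an initial
  segment $\pi'$ with $\diam(\pi')\le220s$ and
  $\spr(\pi')\ge s/(m_s(\pi)+1)$.
\end{lemma}

\begin{proof}
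  Put $\beta:=s/(m_s(\pi)+1)$. Let $W_i$ be the largest of the five
  widths of the union of the first $i$ of the $s$-pieces of $\pi$. It
  is at least half the diameter of this union. So it grows from
  $W_0:=0$ to at least $500s$, in steps of at most $4s$. Hence there is
  $i$ with $100s\le W_i\le110s$ and $W_i-W_{i-1}\ge\beta$. Let $\pi'$
  consist of the first $i$ pieces, and let $x$ be the first vertex of
  the last of them.

  Suppose that $\spr(\pi')<\beta$. Then the last piece strictly
  increases all five widths. So there are signs $\zeta_j$ such that
  $\zeta_j(x-y)\cdot e_j\ge-2s$ for all $y\in\pi'$ and all $j$. As $5$
  is odd, $\zeta_{j-1}=\zeta_{j+1}$ for some $j$. From
  $e_{j+1}=\vartheta e_j-e_{j-1}$ we get
  $-2s\le\zeta_{j+1}(x-y)\cdot e_{j+1}\le\vartheta W_i+2s$ on $\pi'$.
  Therefore $w_{j+1}(\pi')\le\vartheta W_i+4s<W_i-s$, a contradiction.
\end{proof}

Next we attach open paths to few vertices. We use the two-function form
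of the OSSS inequality \cite{OSSS05}, see \cite{DuRa19,Hut20} for its
role in percolation. It states that, if a decision tree determines the
event $A$ and queries each edge $e$ with probability $\pi_e$, then for
every event $A'$ depending on finitely many edges
\begin{equation}
  \label{osss}
  \PP^q(A\cap A')-\PP^q(A)\,\PP^q(A')\le
  \sum_e\pi_e\,\PP^q(e\text{ is pivotal for }A').
\end{equation}

\begin{lemma}
  \label{pins}
  Let $G\in\cF$, $r\ge100$, $\eta\in\,]0,1[$ and $x\in\RR^2$. Put
  \begin{equation}
    S:=\bigl\{v\in\cV_G:\PP_G^{p_1}(v\lra B_{3r}(v)^c)\ge\eta\bigr\}.
  \end{equation}
  \begin{enumerate}
  \item The $\PP_G^{p_0}$-probability that an open path avoiding $S$
    joins $B_r(x)$ to $B_{6r}(x)^c$ is at most $2\eta\Psi(r)/\eps$.
  \item There is a set $Z_x$ of at most $2\Psi(r)/(\eps\eta)$ vertices
    in $B_r(x)$ such that
    $\PP_G^{p_1}(v\lra Z_x\text{ in }B_{3r}(x))\ge\eta/2$ for all
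    $v\in S\cap B_r(x)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $A$ be the event in question, and define $A'\supseteq A$ in
  the same way with $2r$ in place of $6r$. Let $q\in[p_0,p_1]$. We
  determine $A$ by exploring, from the outside, everything in
  $B_{6r}(x)$ which is joined to $B_{6r}(x)^c$ by an open path avoiding
  $S$. An edge which can be pivotal for $A'$ has both ends in
  $B_{3r}(x)\setminus S$, so it is queried with probability at most
  $2\eta$. By \eqref{osss} and Russo's formula,
  \begin{equation*}
    \PP_G^{p_0}(A)\le\PP_G^q(A)\le
    -2\eta\,\frac{\d}{\d q}\ln\bigl(1-\PP_G^q(A')\bigr).
  \end{equation*}
  An open dual $r$-circuit about $x$ excludes $A'$, whence
  $1-\PP_G^{p_1}(A')\ge\e^{-\Psi(r)}$. Now integrate over $q$.

  (ii) Call an open cluster of $G\wedge B_{3r}(x)$ \emph{crossing} if
  it meets $B_r(x)$ and $B_{2r}(x)^c$. To create an open dual
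  $r$-circuit about $x$, one has to close an edge in every crossing
  cluster. By \eqref{steep}, applied to the dual graph, the expected
  number of crossing clusters under $\PP_G^{p_1}$ is at most
  $\Psi(r)/\eps$. Each $v\in S\cap B_r(x)$ lies in a crossing cluster
  with probability at least $\eta$. Start with $Z_x=\varnothing$, and
  add a vertex $v$ violating the assertion as long as there is one.
  Each step raises the expected number of crossing clusters meeting
  $Z_x$ by at least $\eta/2$.
\end{proof}

The next estimate is an elementary, weakened form of a gluing
inequality proposed by Kozma and Nitzan \cite{KoNi24}.

\begin{lemma}
  \label{glue}
  For non-empty vertex sets $U,W$ and a vertex $z$ of a finite graph,
  \begin{equation}
    \PP^{q+\eps}(U\lra z)\ge
    \eps\,\PP^q(U\lra W)\min_{w\in W}\PP^q(w\lra z).
  \end{equation}
\end{lemma}

\begin{proof}
  Condition on the set $K$ of vertices connected to $U$, and suppose
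  that it contains some $w\in W$, but not $z$. The edges without an end
  in $K$ are still independent. Every path from $w$ to $z$ has a last
  vertex in $K$. Hence, with conditional probability at least
  $\PP^q(w\lra z)$, a neighbour of $K$ is connected to $z$. In this
  case $H_{\{U\lra z\}}\le1$, and \eqref{sprinkle} applies.
\end{proof}

\begin{lemma}
  \label{recursion}
  There is $\lambda_0$ such that, for all $n\in\mathcal N$ and
  $\lambda\ge\lambda_0$ with $n/\lambda^7\ge100$,
  \begin{equation}
    \Psi(n/\lambda)\le\lambda^{77}\ln\Psi(n/\lambda^7).
  \end{equation}
\end{lemma}

\begin{proof}
  Fix one of the two pairs and take $G$ from Lemma~\ref{tame}. Set
  \begin{equation*}
    R:=n/\lambda,\qquad s:=10^{-4}R,\qquad r:=n/\lambda^7,\qquad
    Q:=\lambda\Psi(r),
  \end{equation*}
  where $\lambda$ is large. No constant below depends on $n$ or
  $\lambda$.

  \emph{A chain of vertices.} Cover $B_{3n}$ with at most
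  $C\lambda^{14}$ balls $B_r(x)$. Apply Lemma~\ref{pins} with
  $\eta:=c\lambda^{-14}/\Psi(r)$, where $c$ is so small that the
  probabilities in Part (i) add up to at most $c_0/2$. The union $Z$ of
  the sets $Z_x$ has at most $Q^C$ elements. By Part (ii) we can assign
  to each $v\in S\cap B_{3n}$ a vertex $z(v)\in Z\cap B_{2r}(v)$ with
  \begin{equation}
    \label{to-pin}
    \PP_G^{p_1}\bigl(v\lra z(v)\text{ in }B_{4r}(z(v))\bigr)\ge Q^{-C}.
  \end{equation}
  Let $S_z$ be the set of those $v$ with $z(v)=z$.

  With $\PP_G^{p_0}$-probability at least $c_0/2$, there is a path
  $\pi$ as in Lemma~\ref{tame} such that every $7r$-path contained in
  $\pi$ meets $S$. Take $\pi'$ from Lemma~\ref{spread}. By
  \eqref{tame-eq}, its spread is at least $cn/\lambda^6=c\lambda r$.
  Let $y_0,\dots,y_m$ be the first vertices of the $r$-pieces of
  $\pi'$, so that $m\le C\lambda^{35}$. Following $\pi$ from $y_i$
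  towards its farther end, we reach some $v_i\in S$ without leaving
  $B_{8r}(y_i)$. Put $z_i:=z(v_i)$. The set $Y:=\{z_0,\dots,z_m\}$ is
  within Hausdorff distance $12r$ of $\pi'$. Hence
  \begin{equation}
    \label{shape}
    \diam(Y)\le300s,\qquad\spr(Y)\ge c_1\lambda r,\qquad
    |z_i-z_{i-1}|\le22r,
  \end{equation}
  and $S_{z_{i-1}}\lra S_{z_i}$ in $B_{30r}(z_{i-1})$ for
  $i=1,\dots,m$.

  There are at most $Q^{C\lambda^{35}}$ possible sequences
  $z_0,\dots,z_m$. So we can fix a deterministic one which obeys
  \eqref{shape}, and for which each of these $m$ connections has
  $\PP_G^{p_0}$-probability at least $Q^{-C\lambda^{35}}$. We apply
  Lemma~\ref{glue} twice in $G\wedge B_{30r}(z_{i-1})$: first with
  $q=p_1$ and $(U,W,z)=(S_{z_{i-1}},S_{z_i},z_i)$, then with $q=p_2$
  and $(U,W,z)=(\{z_i\},S_{z_{i-1}},z_{i-1})$. In view of
  \eqref{to-pin} and (M), this yields
  \begin{equation}
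    \label{chain}
    \tau_G^{p_3}(z_{i-1},z_i;31r)\ge Q^{-C\lambda^{35}},\qquad
    i=1,\dots,m .
  \end{equation}

  \emph{Copies of the chain.} Let $\widetilde G\in\cF$ be arbitrary.
  Let $g$ be a rotation by a multiple of $2\pi/5$, followed by a
  translation. We apply Lemma~\ref{transport} to $gG$ and
  $\widetilde G$ with the radius $31r$. All links of the chain are
  shifted by the same vector, so they still fit together. By
  \eqref{chain} and the Harris inequality, the following increasing
  event has $\PP_{\widetilde G}^p$-probability at least
  $Q^{-C\lambda^{70}}$: there is a connected open subgraph within
  Hausdorff distance $C_2r$ of $gY$. We call such a subgraph a
  \emph{copy} of $gY$.

  \emph{A circuit.} Let $Y'$ be $Y$ rotated by $2\pi/5$, so that
  $w_j(Y')=w_{j-1}(Y)$. By \eqref{shape} there are indices $i\ne j$
  with
  \begin{equation*}
    w_i(Y)-w_i(Y')\ge c_1\lambda r/4,\qquad
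    w_j(Y')-w_j(Y)\ge c_1\lambda r/4 .
  \end{equation*}
  Translate $Y$ so that $0\in Y$. Translate $Y'$ so that, in each of
  the directions $e_i$ and $e_j$, the projections of the convex hulls
  of $Y$ and $Y'$ have the same midpoint. Let $K$ and $K'$ be
  path-connected compact sets whose convex hulls are within Hausdorff
  distance $(C_2+1)r$ of those of $Y$ and $Y'$. For large $\lambda$,
  the $e_i$-projection of $K$ contains that of $K'$, and the
  $e_j$-projection of $K'$ contains that of $K$. So $K$ and $K'$ cross
  a parallelogram between different pairs of opposite sides, and hence
  they intersect. In particular, the convex hulls of $Y$ and $Y'$
  intersect, and both lie within distance $600s=0.06R$ of the origin.

  Choose points $x_k$, $k\in\ZZ/J\ZZ$, in cyclic order on the circle of
  radius $3R/2$ about the origin, with consecutive distances at most
  $r$ and with $J\le C\lambda^6$. With
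  $\PP_{\widetilde G}^p$-probability at least $Q^{-C\lambda^{76}}$,
  there are copies $K_k$ of $x_k+Y$ and $K'_k$ of $x_k+Y'$ for all $k$.
  They lie in $B_{R/10}(x_k)$, and $K'_k$ intersects both $K_k$ and
  $K_{k+1}$. As $\widetilde G$ is a plane graph, intersecting subgraphs
  share a vertex. So the union of the copies contains an open
  $R$-circuit about the origin. Since $\widetilde G$ and the pair were
  arbitrary, we conclude that
  $\Psi(R)\le C\lambda^{76}\ln Q\le\lambda^{77}\ln\Psi(r)$.
\end{proof}

We can now complete the proof of Theorem~\ref{penrose}. Fix a large
$\lambda_0$, put $\lambda_{k+1}:=\lambda_k^7$, and let
$n\in\mathcal N$ with $n\ge100\lambda_0$. We claim that
$\Psi(n/\lambda_k)\le\lambda_k^{78}$ whenever $n/\lambda_k\ge100$. For
the largest such $k$ this follows from $\Psi(r)\le Cr$, because
$n/\lambda_k<100\lambda_k^6$. For smaller $k$ it follows by downward
induction, since Lemma~\ref{recursion} gives
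\begin{equation}
  \Psi(n/\lambda_k)\le7\cdot78\,\lambda_k^{77}\ln\lambda_k
  \le\lambda_k^{78}.
\end{equation}
Hence $\Psi\le\lambda_0^{78}$ on an unbounded set of radii, from which
we select infinitely many with disjoint annuli. About every vertex of
every $G\in\cP$, these annuli contain open dual circuits independently,
each with $\PP_G^{\bar p}$-probability at least
$\exp\{-\lambda_0^{78}\}$. Therefore $\PP_G^{\bar p}(|C_v|\ge l)\to0$
as $l\to\infty$, uniformly in $G$ and $v$. This contradicts
$\bar p>p_*(\cP)$.\qed

%
\section{Percolation estimates for general graphs}
\label{sec:perc}
%

It remains to prove the two theorems of Section~\ref{sec:setup}. No
result of Sections~\ref{sec:penrose}--\ref{sec:proof} is used here.

\begin{proof}[Proof of Theorem~\ref{decay}]
  (i) We follow \cite{Van23}. Fix $q\in\,]p,p_*(\cF)[$. The quantity
  \begin{equation*}
    m:=\sup_{G,v}\EE_G^q\bigl[1-\e^{-h|C_v|}\bigr]
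    \le\inf_{n\in\NN}\Bigl(hn+\sup_{G,v}\PP_G^q(|C_v|\ge n)\Bigr)
  \end{equation*}
  tends to zero as $h\downarrow0$. Choose $h$ such that $m\le1/2$ and
  $q(1-m)\ge p$. It suffices to prove the bound on a finite subgraph of
  $G\in\cF$. Let $\PP$ be percolation with parameter $q$ on it,
  together with an independent colouring in which each vertex is green
  with probability $1-\e^{-h}$. Let $A$ be the event that $C_v$ has no
  green vertex.

  We explore $C_v$ by querying, one at a time, edges $e=\{u,w\}$ such
  that $u$ has been reached and $w$ has not. Let $\mathcal H$ be the
  history before such a query. Suppose that $e$ is closed, and
  condition on $C_v$ and on $A$. Opening $e$ adds nothing if
  $w\in C_v$. Otherwise it adds the cluster of $w$ in the complement of
  $C_v$, which has no green vertex with probability at least $1-m$.
  Since $A$ is decreasing, we obtain
  \begin{equation*}
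    \PP(A\,|\,\mathcal H,e\text{ open})
    \ge(1-m)\,\PP(A\,|\,\mathcal H,e\text{ closed})
    \ge(1-m)\,\PP(A\,|\,\mathcal H).
  \end{equation*}
  Thus $\PP(e\text{ open}\,|\,\mathcal H,A)\ge q(1-m)\ge p$. Now take
  independent uniform variables $U_e\in[0,1]$, and run the exploration
  by declaring $e$ open if $U_e$ is at most this conditional
  probability. The resulting vertex set has the law of $C_v$ given $A$,
  and every edge leaving it has $U_e>p$. So it contains the cluster of
  $v$ formed by the edges with $U_e\le p$. Therefore
  \begin{equation*}
    \PP^p(|C_v|\ge n)\le\PP(|C_v|\ge n\,|\,A)\le\e^{-hn}/(1-m).
  \end{equation*}

  (ii) Clearly $p_*\le p_c(G)$ for all $G\in X$. If $p>p_*$, there is
  $c>0$ such that the decreasing sets
  $\{G\in X:0\in\cV_G,\ \PP_G^p(|C_0|\ge n)\ge c\}$, $n\in\NN$, are
  non-empty. They are closed, because the probability depends only on a
  bounded pattern about the origin. By compactness they have a common
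  element $G$, and $p_c(G)\le p$.

  (iii) By uniform discreteness, $\theta_n(q)\to0$ implies $q\le p_*$.
  This proves the first claim. For the second, we split an open path at
  its first vertex outside $B_n(v)$, for which there are at most
  $C_1n^d$ choices. Iterating the BK inequality gives
  $\theta_{k(n+\lmax)}(q)\le(C_1n^d\theta_n(q))^k$ for $k\in\NN$. By
  finite local complexity, $\theta_n$ is continuous. So, if
  $C_1n^d\theta_n(p_*)<1$ for some $n$, the same holds for some
  $q>p_*$. This would imply $q\le p_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
  Put $p_0:=1-10^{-6}$, and choose $k\in\NN$ with $p_1^k\le10^{-6}$.
  Consider the substitution which replaces a letter $a\in\{0,1\}$ by a
  $15\times15$ array of letters $a$, except for the letter $1-a$ at the
  centre. It is primitive, so a configuration on $\ZZ^2$ from its
  subshift is linearly repetitive \cite{Sol98}. We join neighbouring
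  sites of $\ZZ^2$ by a \emph{link}. This is a single edge if both
  sites carry the letter $1$, and a straight path of $k$ edges of
  length $1/k$ otherwise. The resulting graph, and every graph in its
  hull $X$, is connected, planar and linearly repetitive, and has a
  Delone vertex set. A link is open if all its edges are.

  A \emph{$j$-block} of type $a$ is the image of $a$ under $j$
  substitutions. A \emph{$j$-frame} of type $a$ is a $3\times3$ array
  of such blocks. Frames of both types occur for every $j$. On frames
  of type $0$ we use the parameter $p_1$, and we mark a site if one of
  its four links is open. On frames of type $1$ we use the parameter
  $p_0$, and we mark a site if one of its links is not open. A
  \emph{$*$-path} is a path of sites which may take diagonal steps. For
  either type, let $q_j$ be the probability that a $*$-path leads from
  the central block of a $j$-frame to the outermost layer of its sites,
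  with all sites marked before that layer is reached. This event
  depends only on links with both ends in the frame, and
  $q_0\le4\cdot10^{-6}$.

  Index the $j$-blocks of a $(j+1)$-frame by $\{-22,\dots,22\}^2$. Only
  those with index in $\{0,\pm15\}^2$ have the opposite type. A
  $*$-path as above visits one of the $80$ blocks whose index has
  maximum norm $10$, and one of the $152$ blocks whose index has
  maximum norm $19$. These two blocks are the centres of disjoint
  $j$-frames of the original type, and the path leaves both frames.
  Hence $q_{j+1}\le80\cdot152\,q_j^2$, and $q_j\to0$ for both types.

  In a $j$-frame of type $1$, consider the square formed by the top row
  of the central block and the $15^j-1$ rows above it. With probability
  at least $1-q_j$, no $*$-path of marked sites crosses it vertically.
  Then a nearest-neighbour path of unmarked sites crosses it
  horizontally, and this path is open. So some vertex has
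  $\PP^{p_0}(|C_v|\ge15^j)\ge15^{-j}(1-q_j)$. By
  Theorem~\ref{decay}\,(i), it follows that $p_*\le p_0$.

  Let $X_j$ be the set of those $G\in X$ which contain the pattern of a
  $j$-frame of type $0$ whose centre lies within distance $15^j/4$ of
  the origin. Linear repetitivity and translation invariance give
  $\mu(X_j)\ge c$ for all $j$. So the graphs lying in infinitely many
  $X_j$ have positive measure. In such a graph $G$, every site belongs
  to the central block of a $j$-frame of type $0$ for infinitely many
  $j$. As $q_j\to0$, we get $p_c(G)\ge p_1$. By ergodicity this holds
  for $\mu$-almost all $G$. By repetitivity, any such graph has the
  hull $X$ and can serve as $G_0$.
\end{proof}

\end{document}
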